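\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bb}[1]{\mathbf{#1}}
\DeclareMathOperator{\rk}{rk}

\title{Longer Optimal Locally Repairable Codes\\ from Rank-Metric Parity Checks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally repairable code (LRC) with $(r,\delta)$-locality is optimal if it attains the Singleton-type bound of Prakash et al. A basic question is how long such a code can be over $\F_q$. For minimum distance $d\geq 3\delta+1$, the hypergraph constructions of Kong, Wang and Ge give length $q^{c}$ with $c$ close to $\delta/2$.

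Let $\mu=\lfloor (d-1)/\delta\rfloor$, and let $q$ run through the powers of a fixed prime power $Q\geq r+\delta-1$ of characteristic greater than $\mu-2$. For every $d$ with $3\delta+1\leq d\leq\delta(\delta+1)$, we construct optimal LRCs of length $\Omega(q^{c})$ with $c=\delta-1+(\mu-1)/(\mu^2-3\mu+3)$. They have information locality or, when $r>d-\delta$, all symbol locality. This exponent is strictly larger than the value $\delta-1+1/(\mu-1)$ given by a Gilbert--Varshamov argument. If $\delta$ is large and $d$ is close to $\mu\delta$, the exponent improves to $\delta-1+1/(\mu-2)$. In particular, for $3\delta+1\leq d\leq(7\delta-11)/2$, the maximum length of an optimal code with information locality and dimension divisible by $r$ is $\Theta(q^{\delta})$.

\medskip
\noindent{\it Keywords:} Optimal locally repairable codes, rank metric, Gilbert--Varshamov bound
\end{abstract}

\section{Introduction}

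A distributed storage system should survive many simultaneous failures, and it should repair a few failures cheaply. Locally repairable codes (LRCs) \cite{GHSY} serve both purposes, since they combine a large minimum distance with small repair sets. Prakash et al. \cite{PKLK} introduced $(r,\delta)$-locality, under which each repair set has at most $r+\delta-1$ symbols and corrects $\delta-1$ erasures. They also proved a Singleton-type bound, and codes attaining it are called optimal. The optimal codes of Tamo and Barg \cite{TB} have length at most the field size $q$.

Guruswami, Xing and Yuan \cite{GXY} studied how much longer an optimal code can be. For $\delta=2$ and fixed $d\geq5$, they proved a polynomial upper bound and gave a greedy construction of super-linear length. Xing and Yuan \cite{XY} and Shangguan and Tamo \cite{ST} obtained longer codes from sparse hypergraphs. For general $\delta$, Cai et al. \cite{CMST} and Cai and Schwartz \cite{CS} reached length $\Omega(q^\delta)$ when $2\delta+1\leq d\leq3\delta$.

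For $\delta\geq3$ and $d\geq3\delta+1$, the longest published codes that we know of are those of Kong, Wang and Ge \cite{KWG}. Write $\mu=\lfloor(d-1)/\delta\rfloor$. Their codes have length at most $q^{\delta/2+1}$ for $\mu=3$, and at most of order $q^{\delta/2}(q\log q)^{1/(\mu-1)}$ for $\mu\geq4$. The upper bounds are much larger. For all symbol locality the length is $O(q^{(d-\delta)/\lfloor\mu/2\rfloor-1})$ \cite{CMST,ZC}. For information locality with dimension divisible by $r$, it is $O(q^\delta)$ \cite{CS}.

The counting argument of \cite{GXY} extends routinely to every $\delta$ and gives the exponent $\delta-1+1/(\mu-1)$; see Remark \ref{rem:gv}. We take this Gilbert--Varshamov exponent as the benchmark, and we show that it is not optimal. Our main result, Theorem \ref{thm:main}, gives optimal codes of length
\[
\Omega\Big(q^{\,\delta-1+\frac{\mu-1}{\mu^2-3\mu+3}}\Big)
\]
whenever $3\delta+1\leq d\leq\delta(\delta+1)$. Here $q$ is a power of a fixed prime power $Q\geq r+\delta-1$ of characteristic greater than $\mu-2$. In a narrower range, Theorem \ref{thm:second} gives the exponent $\delta-1+1/(\mu-2)$. For $\mu=3$ this meets the upper bound of \cite{CS} up to a constant factor.

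The counting argument is limited by light words that are spread over $\mu$ repair groups, so we exclude these words algebraically. Their entries span a space of small dimension over $\F_Q$. A few rank-metric checks therefore force them to satisfy a long list of further equations. One of these equations serves as the first row of a Reed--Solomon parity-check matrix over an extension field, at no cost in redundancy. The problem then reduces to one about codes over a fixed field, where Yekhanin and Dumer \cite{YD} have beaten the counting bound. Words meeting fewer than $\mu$ groups are handled by random checks.

Gabidulin codes \cite{Gab} were used to build optimal LRCs in \cite{SRKV}. The use of Moore matrices to pass from independence over $\F_q$ to a coding problem over a subfield appears in the work of Gopalan et al. \cite{GHJY} on maximally recoverable codes. We borrow both ideas.

Section \ref{sec2} collects definitions and basic lemmas. Section \ref{sec3} presents the construction and analyzes its minimum distance. In Section \ref{sec4} we choose its ingredients and derive the bounds on the length. Section \ref{sec5} gives an application to hierarchical locality, and Section \ref{sec6} lists the cases left open.

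\section{Preliminaries}\label{sec2}

We use the following notation.
\begin{itemize}
\item[1)] $[n]=\{1,\ldots,n\}$. Vectors are columns, and $\omega(\bb v)$ is the Hamming weight of $\bb v$.
\item[2)] The integers $r\geq1$, $\delta\geq2$ and $d\geq3\delta+1$ are fixed. We put
\[
R=r+\delta-1,\qquad h=d-\delta,\qquad \mu=\Big\lfloor\frac{d-1}{\delta}\Big\rfloor,\qquad \kappa=d-1-\mu(\delta-1).
\]
Thus $\mu\geq3$, $\mu\leq\kappa\leq\mu+\delta-1$ and $h=\kappa+(\mu-1)(\delta-1)$.
\item[3)] $Q\geq R$ is a fixed prime power and $q=Q^N$. Asymptotic notation refers to $N\to\infty$, and implied constants depend only on $r,\delta,d,Q$.
\item[4)] The \emph{rank} $\rk(\bb v)$ of a vector over $\F_q$ is the dimension of the $\F_Q$-span of its entries.
\item[5)] $\bb G$ is an $R\times r$ Vandermonde matrix over $\F_Q$ with distinct nodes. Then $\cC_0=\{\bb G\bb m:\bb m\in\F_q^r\}$ is an $[R,r,\delta]_q$ MDS code.
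\end{itemize}

\begin{definition}[\cite{PKLK}]
A coordinate of an $[n,k,d]_q$ linear code has \emph{$(r,\delta)$-locality} if it lies in a set of at most $R$ coordinates on which the punctured code has distance at least $\delta$. Such a set is a \emph{repair set}. The code is an \emph{$(r,\delta)_a$-LRC} if every coordinate has this property, and an \emph{$(r,\delta)_i$-LRC} if every coordinate in some information set has it.
\end{definition}

Both kinds of codes satisfy \cite{PKLK}
\begin{equation}\label{eq:singleton}
d\leq n-k+1-\Big(\Big\lceil\frac kr\Big\rceil-1\Big)(\delta-1),
\end{equation}
and a code is \emph{optimal} if equality holds. We obtain both kinds from one object. A \emph{base code with $m$ groups} is an $[mR+h,mr]_q$ code of distance at least $d$ whose restriction to the first $mR$ coordinates is $\cC_0^m$.

\begin{lem}\label{lem:shorten}
Suppose that a base code with $m$ groups exists.
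\begin{itemize}
\item[(i)] For each $v\in[r]$ there is an optimal $(r,\delta)_i$-LRC with parameters $[mR+h-r+v,\,(m-1)r+v,\,d]_q$.
\item[(ii)] If $r>d-\delta$, there is an optimal $(r,\delta)_a$-LRC with parameters $[mR,\,mr-h,\,d]_q$.
\end{itemize}
\end{lem}

\begin{proof}
Shortening decreases neither the global distance nor the local distances. For (i), shorten on $r-v$ coordinates of the last group. The code has the stated length and dimension, and the right side of \eqref{eq:singleton} equals $h+\delta=d$.

For (ii), shorten on the last $h$ coordinates. The dimension $k$ satisfies $mr-h\leq k\leq mr$, so $\lceil k/r\rceil=m$. The right side of \eqref{eq:singleton} is $mr-k+\delta\leq d$. Since the distance is at least $d$, equality holds.
\end{proof}

The next bound is due to Cai and Schwartz \cite{CS}, up to the constant factor. We include a proof because our sharpness statement uses it.

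\begin{lem}[\cite{CS}]\label{lem:upper}
An optimal $[n,k,d]_q$ $(r,\delta)_i$-LRC with $r\mid k$ has $n\leq R(q-1)^\delta+h$.
\end{lem}

\begin{proof}
Let $m=k/r$, so that $n=mR+h$. A repair set has rank at most $r$. Hence we can choose repair sets $S_1,\ldots,S_m$ such that each $S_j$ raises the rank of the union by some $\Delta_j\in[r]$. The codewords vanishing on the earlier sets induce on $S_j$ a code of dimension $\Delta_j$ and distance at least $\delta$. So $S_j$ brings at least $\Delta_j+\delta-1$ new coordinates.

If the union had rank less than $k$, it would extend to a set of rank $k-1$ and size at least $k-1+m(\delta-1)$. This would give $d\leq n-k+1-m(\delta-1)$, contrary to optimality. So every $\Delta_j$ equals $r$. The $S_j$ are therefore disjoint, and on their union the code is a direct sum of $[R,r,\delta]_q$ codes.

For each $j$, take a codeword of weight $\delta$ on $S_j$ that vanishes on the other $S_i$. Its remaining $h$ entries are all nonzero. Fix $\delta+1$ of these $h$ positions. If two of the codewords were proportional there, a nonzero combination would have weight at most $2\delta+h-\delta-1<d$. Hence $m\leq(q-1)^\delta$.
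\end{proof}

We shall repeatedly use some elementary facts about rank.

\begin{lem}\label{lem:rank}
Let $\bb v\in\F_q^s$ have rank $j\geq1$.
\begin{itemize}
\item[(i)] $\bb v=\sum_{l=1}^j\zeta_l\bb e_l$, where the $\zeta_l\in\F_q$ are independent over $\F_Q$, and so are the $\bb e_l\in\F_Q^s$. The rank is preserved by nonzero scalars from $\F_q$, and by matrices over $\F_Q$ of full column rank.
\item[(ii)] For bounded $s$, there are $O(q^{j-1})$ vectors of rank $j$, up to scalar multiples.
\item[(iii)] If $\bb T$ is uniform in $\F_Q^{D\times s}$, then $\bb T\bb v=\sum_l\zeta_l\bb y_l$ with the $\bb y_l$ independent and uniform in $\F_Q^D$. In particular $\Pr[\bb T\bb v=\bb0]=Q^{-Dj}$.
\item[(iv)] Every nonzero $\bb m\in\F_q^r$ satisfies $\rk(\bb m)\leq\omega(\bb G\bb m)-\delta+1$.
\item[(v)] For $t\in[\mu]$, consider the vectors $(\bb G\bb m_1,\ldots,\bb G\bb m_t,\bb p)$ of weight less than $d$, with all $\bb m_i\neq\bb0$ and $\bb p\in\F_q^h$. Up to scalar multiples, there are $O(q^{\,h-(t-1)(\delta-1)-1})$ of them.
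\end{itemize}
\end{lem}

\begin{proof}
Expanding the entries of $\bb v$ in a basis of their span gives (i), and (ii) and (iii) follow from (i). The messages whose codewords are supported in a given set of size $w\geq\delta$ form a space of dimension $w-\delta+1$, and this space has a basis in $\F_Q^r$. This gives (iv). It also shows that each of the $O(1)$ possible supports in (v) carries a space of dimension at most $d-1-t(\delta-1)=h-(t-1)(\delta-1)$.
\end{proof}

\begin{rem}\label{rem:gv}
Suppose that the last $h$ symbols are a uniformly random linear function of the messages $\bb m_i$. A vector as in Lemma \ref{lem:rank}(v) is then a codeword with probability $q^{-h}$. So $t$ given groups carry a word of weight less than $d$ with probability $O(q^{-(t-1)(\delta-1)-1})$. Deleting one group from each such set, for all $t\leq\mu$, leaves a base code with $\Omega(q^{\delta-1+1/(\mu-1)})$ groups. For $\delta=2$ this is the bound of \cite{GXY}. The term $t=\mu$ is the bottleneck.
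\end{rem}

Recall that if $y_1,\ldots,y_j\in\F_q$ are independent over $\F_Q$, then the Moore matrix $(y_l^{Q^i})_{0\leq i<j,\,l\in[j]}$ is nonsingular \cite[Lemma 3.51]{LN}. This yields a randomized parity-check matrix of Gabidulin type.

\begin{lem}\label{lem:gab}
For every $L\geq1$ there is a random matrix $\bb\Gamma\in\F_q^{L\kappa\times LN}$ with the following properties.
\begin{itemize}
\item[(i)] For every outcome, $\bb\Gamma\bb z\neq\bb0$ whenever $1\leq\rk(\bb z)\leq\kappa$.
\item[(ii)] $\Pr[\bb\Gamma\bb z=\bb0]\leq4q^{-L\kappa}$ for every fixed $\bb z\neq\bb0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\theta_1,\ldots,\theta_N$ be a basis of $\F_q$ over $\F_Q$, and let $\bb\Gamma_0=(\theta_\nu^{Q^i})_{0\leq i<\kappa,\,\nu\in[N]}$. If $\bb e_l\in\F_Q^N$ is the coordinate vector of $y_l\in\F_q$, then
\begin{equation}\label{eq:moore}
\bb\Gamma_0\sum_l\zeta_l\bb e_l=\Big(\sum_l\zeta_l\,y_l^{Q^i}\Big)_{0\leq i<\kappa}.
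\end{equation}
Put $\bb\Gamma=\mathrm{diag}(\bb\Gamma_0,\ldots,\bb\Gamma_0)\,\bb P$, with $L$ diagonal blocks and $\bb P$ uniform in $GL_{LN}(\F_Q)$.

If $1\leq\rk(\bb z)\leq\kappa$, then one of the $L$ blocks of $\bb P\bb z$ has rank between $1$ and $\kappa$. By \eqref{eq:moore} and the Moore determinant, $\bb\Gamma_0$ does not annihilate this block. This proves (i).

For (ii) we may assume that $j=\rk(\bb z)>\kappa$. First let $\bb P$ be uniform among all square matrices. By Lemma \ref{lem:rank}(iii), each block gives \eqref{eq:moore} with uniform $y_1,\ldots,y_j$, and all these elements are independent. Raise the $i$th entry to the power $Q^{\kappa-1-i}$. Vanishing of \eqref{eq:moore} then becomes a linear system in the uniform variables $y_l^{Q^{\kappa-1}}$. Its coefficients form a Moore matrix in the $\zeta_l$, which has rank $\kappa$. So all blocks vanish with probability $q^{-L\kappa}$. Finally, a uniform square matrix is invertible with probability greater than $1/4$, so conditioning on this event costs a factor of at most $4$.
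\end{proof}

\section{A construction of $(r,\delta)$-LRCs with rank-metric checks}\label{sec3}

In this section we build a base code from an outer code over an extension of $\F_q$ and an inner code over $\F_Q$.

\subsection{Construction I}

Let $e,\ell,L$ be positive integers with
\begin{equation}\label{eq:rows}
L\kappa+e\ell\leq h,
\end{equation}
and put $D=LN-h$. We are given two families.
\begin{itemize}
\item An \emph{outer family} of vectors $\bb u_x\in\F_{q^e}^{\ell}$, $x\in X$. Any $\mu$ or fewer of the vectors $(1,\bb u_x)$ are required to be independent over $\F_{q^e}$.
\item An \emph{inner family} of matrices $\bb Y_1,\ldots,\bb Y_M\in\F_Q^{D\times r}$. Any $\mu$ or fewer of them, placed side by side, are required to have full column rank.
\end{itemize}
Fix an injective $\F_q$-linear map $\iota:\F_{q^e}^\ell\to\F_q^{h-L\kappa}$, which exists by \eqref{eq:rows}. Choose the following objects independently:
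\begin{itemize}
\item the matrix $\bb\Gamma$ of Lemma \ref{lem:gab};
\item a uniform matrix $\bb A\in\F_q^{(h-L\kappa)\times LN}$;
\item a uniform $\F_q$-linear map $\beta:\F_q^D\to\F_{q^e}$;
\item for each $x\in X$, a uniform matrix $\bb T_x\in GL_D(\F_Q)$.
\end{itemize}

The repair groups are indexed by $\Lambda=X\times[M]$, and we call $\{x\}\times[M]$ the \emph{class} of $x$. Given messages $\bb m_{x,a}\in\F_q^r$ and a vector $\bb p\in\F_q^h$, define
\[
\bb w_x=\bb T_x\sum_{a\in[M]}\bb Y_a\bb m_{x,a}\in\F_q^D,\qquad
\bb z=\begin{pmatrix}\sum_{x}\bb w_x\\ \bb p\end{pmatrix}\in\F_q^{LN}.
\]
Let $\cC$ consist of the words $\big((\bb G\bb m_i)_{i\in\Lambda},\bb p\big)$ that satisfy the $h$ linear checks
\begin{equation}\label{eq:checks}
\bb\Gamma\bb z=\bb0,\qquad \bb A\bb z+\iota\Big(\sum_{x\in X}\beta(\bb w_x)\,\bb u_x\Big)=\bb0.
\end{equation}
For $\Lambda'\subseteq\Lambda$, let $\cC(\Lambda')$ be obtained from $\cC$ by shortening on all groups outside $\Lambda'$.

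A group is \emph{active} in a word if its message is nonzero, and a class is active if it contains an active group. A word of weight less than $d$ has at most $\mu$ active groups. Such a word of $\cC$ has the following three properties.
\begin{itemize}
\item[] \textbf{Obs.\,1.} If the class of $x$ is active, then $\bb w_x\neq\bb0$.
\item[] \textbf{Obs.\,2.} If exactly $\mu$ groups are active, then $\sum_i\rk(\bb m_i)\leq\kappa$ and $\bb z=\bb0$.
\item[] \textbf{Obs.\,3.} If $\bb z=\bb0$, then $\beta(\bb w_x)=0$ for every $x$.
\end{itemize}
Obs.\,1 follows from the defining property of the inner family, since full column rank is unaffected by extending the field.

For Obs.\,2, Lemma \ref{lem:rank}(iv) gives $\sum_i\rk(\bb m_i)+\omega(\bb p)\leq d-1-\mu(\delta-1)=\kappa$. The entries of $\bb z$ are $\F_Q$-combinations of the entries of $\bb p$ and of the $\bb m_i$. Hence $\rk(\bb z)\leq\kappa$, and Lemma \ref{lem:gab}(i) gives $\bb z=\bb0$.

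For Obs.\,3, the second equation in \eqref{eq:checks} gives $\sum_x\beta(\bb w_x)\bb u_x=\bb0$. Moreover $\sum_x\beta(\bb w_x)=\beta(\sum_x\bb w_x)=0$, although this equation is not one of the checks. Thus $\sum_x\beta(\bb w_x)(1,\bb u_x)=\bb0$. At most $\mu$ terms are nonzero, so all the coefficients vanish.

\subsection{Base codes from Construction I}

\begin{thm}\label{thm:master}
There is a constant $\varepsilon=\varepsilon(r,\delta,d,Q)\in(0,1)$ for which the following holds when $N$ is large. Suppose that, besides \eqref{eq:rows},
\begin{equation}\label{eq:conds}
\kappa\leq2e+1,\qquad (L-1)(e+1)\geq(\mu-2)(\delta-1-e).
\end{equation}
Suppose also that we have outer and inner families with
\begin{equation}\label{eq:sizes}
|X|\geq q^e,\qquad M\leq\varepsilon q^{\frac1{\mu-2}},\qquad W:=|X|M\leq\varepsilon q^{\,\delta-1+\frac1{\mu-2}}.
\end{equation}
Then there is a base code with at least $W/2$ groups.
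\end{thm}

\begin{proof}
Let $I\subseteq\Lambda$ with $1\leq|I|\leq\mu-1$. Write $\bb m_I$ for the concatenation of the messages indexed by $I$, all other messages being zero. Call $I$ \emph{bad} if it is of one of the following types.
\begin{itemize}
\item[] \emph{Type 1.} Some word of $\cC$ of weight less than $d$ has $\bb z\neq\bb0$, and its active groups are exactly those in $I$.
\item[] \emph{Type 2.} $I$ lies in the class of one $x$, and $\beta(\bb w_x)=0$ for some $\bb m_I$ with $1\leq\rk(\bb m_I)\leq e$.
\item[] \emph{Type 3.} $I$ meets exactly $J\geq2$ classes. For some $\bb m_I$ with $\rk(\bb m_I)>e$, the corresponding $J$ vectors $\bb w_x$ sum to zero, span an $\F_q$-space of dimension $J-1$, and lie in $\ker\beta$.
\end{itemize}
Let $\mathcal E$ be the event that $\cC$ has a nonzero word with no active group.

\begin{claim}\label{cl:det}
If $\mathcal E$ does not occur and $\Lambda'$ contains no bad set, then $\cC(\Lambda')$ is a base code with $|\Lambda'|$ groups.
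\end{claim}

\begin{proof}
Since $\mathcal E$ does not occur, the $h$ checks \eqref{eq:checks} determine $\bb p$ uniquely for every choice of the messages. So only the distance needs proof. Suppose that a nonzero word of $\cC(\Lambda')$ has weight less than $d$. Let $t$ be its number of active groups, so that $1\leq t\leq\mu$.

We have $\bb z=\bb0$. For $t=\mu$ this is Obs.\,2, and for $t<\mu$ it holds because $\Lambda'$ contains no set of Type 1. The vectors $\bb w_x$ of the active classes therefore sum to zero. They are nonzero by Obs.\,1, so at least two classes are active, and each has at most $\mu-1$ active groups. By Obs.\,3, every $\bb w_x$ lies in $\ker\beta$. As there is no set of Type 2, the messages of each active class together have rank at least $e+1$.

If $t=\mu$, two active classes give $\sum_i\rk(\bb m_i)\geq2e+2>\kappa$, which contradicts Obs.\,2.

If $t<\mu$, choose a minimal $\F_q$-linear dependence $\sum\lambda_x\bb w_x=\bb0$ among the active classes. It involves $J\geq2$ vectors, and they span a space of dimension $J-1$. Multiply the messages in each of these classes by $\lambda_x\neq0$, and set all other messages to zero. The rank within each retained class is unchanged. We obtain a set of Type 3 in $\Lambda'$, again a contradiction.
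\end{proof}

\begin{claim}\label{cl:prob}
We have $\Pr[\mathcal E]=O(1/q)$, and the expected number of bad sets is $O\big((\varepsilon+1/q)W\big)$. The implied constants do not depend on $\varepsilon$.
\end{claim}

\begin{proof}
All the conditions involved are invariant under scalars, so we count vectors up to scalar multiples. Note that $e,\ell,L\leq h$ by \eqref{eq:rows}.

Fix the messages and $\bb p$, and condition on $\beta$ and on the $\bb T_x$. If $\bb z\neq\bb0$, then $\bb A\bb z$ is uniform and independent of $\bb\Gamma$. By Lemma \ref{lem:gab}(ii), the checks \eqref{eq:checks} then hold with probability at most $4q^{-L\kappa}q^{-(h-L\kappa)}=4q^{-h}$. Summing over the $O(q^{h-1})$ choices of $\bb p\neq\bb0$, with zero messages, gives $\Pr[\mathcal E]=O(1/q)$.

\emph{Type 1.} By the same estimate and Lemma \ref{lem:rank}(v), the expected number of such sets of size $t$ is
\[
O\big(W^tq^{-(t-1)(\delta-1)-1}\big)=W\cdot O\Big(q^{-1}\big(\varepsilon q^{\frac1{\mu-2}}\big)^{t-1}\Big).
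\]
This is $O(W/q)$ for $t=1$, and $O(\varepsilon W)$ for $2\leq t\leq\mu-1$.

\emph{Type 2.} There are $O(|X|M^{\mu-1})$ candidates for $I$. For each of them there are $O(q^{e-1})$ choices of $\bb m_I$, by Lemma \ref{lem:rank}(ii). Each choice gives $\bb w_x\neq\bb0$ by the property of the inner family, so $\beta(\bb w_x)=0$ with probability $q^{-e}$. The expected number of such sets is $O(WM^{\mu-2}/q)=O(\varepsilon W)$.

\emph{Type 3.} Fix a set $I$ of size $t$ that meets the classes of $x_1,\ldots,x_J$, and fix $\bb m_I$ of rank $j$, where $e<j\leq tr$. Let $\bb v\in\F_q^{JD}$ be the concatenation of the vectors $\sum_a\bb Y_a\bb m_{x_s,a}$, $s\in[J]$. It is the image of $\bb m_I$ under a matrix over $\F_Q$ of full column rank. Hence $\rk(\bb v)=j$, and
\[
\sum_{s}\bb w_{x_s}=(\bb T_{x_1}\mid\cdots\mid\bb T_{x_J})\,\bb v.
\]
Apply Lemma \ref{lem:rank}(iii), and condition on the invertibility of the $J$ blocks. The sum vanishes with probability at most $4^JQ^{-Dj}=O(q^{-Lj})$. Given the $\bb T_x$, a space of dimension $J-1$ lies in $\ker\beta$ with probability $q^{-e(J-1)}$. So $I$ is of Type 3 with probability
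\[
\sum_{j=e+1}^{tr}O\big(q^{j-1}q^{-Lj}q^{-e(J-1)}\big)=O\big(q^{-1-(L-1)(e+1)-e(J-1)}\big).
\]
There are $O(|X|^JM^t)$ such sets $I$. Since $|X|\geq q^e$ and $J\leq t\leq\mu-1$,
\[
|X|^JM^tq^{-e(J-1)}=W\Big(\frac{|X|}{q^e}\Big)^{J-1}M^{t-1}\leq W\Big(\frac{W}{q^e}\Big)^{\mu-2}\leq\varepsilon W q^{(\mu-2)(\delta-1-e)+1}.
\]
By \eqref{eq:conds}, the expected number of sets of Type 3 is $O(\varepsilon W)$.
\end{proof}

Choose $\varepsilon$ small and $N$ large, so that the expected number of bad sets is at most $W/4$ and $\Pr[\mathcal E]<1/2$. By Markov's inequality, there is an outcome with at most $W/2$ bad sets in which $\mathcal E$ does not occur. Remove one index from each bad set and apply Claim \ref{cl:det}. This proves Theorem \ref{thm:master}.
\end{proof}

\section{Optimal LRCs based on long codes of fixed distance}\label{sec4}

\subsection{The codes of Yekhanin and Dumer}

Both families in Construction I come from parity-check matrices of codes of distance $\mu+1$. For length $|F|^b$ over a large field $F$, BCH codes use about $(\mu-1)b$ checks. Yekhanin and Dumer \cite{YD} reduced the coefficient $\mu-1$ to
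\[
\rho=\mu-2+\frac1{\mu-1}=\frac{\mu^2-3\mu+3}{\mu-1}.
\]
They state their theorem for prime $b$. Their argument gives the following form, and we reproduce it.

\begin{lem}[\cite{YD}]\label{lem:yd}
Let $F$ be a finite field of characteristic greater than $\mu-2$. Let $b$ be a positive integer all of whose prime factors exceed $(\mu-2)!$, and put
\[
\ell(b)=(\mu-2)b+\Big\lceil\frac b{\mu-1}\Big\rceil .
\]
Then there are $|F|^b$ vectors $\bb v_x\in F^{\ell(b)}$ such that any $\mu$ or fewer of the vectors $(1,\bb v_x)$ are independent over $F$.
\end{lem}

\begin{proof}
Let $E$ be the extension of $F$ of degree $b$, identified with $F^b$. Pad the coordinates of $x\in E$ with zeros and split them into $\lceil b/(\mu-1)\rceil$ blocks of length $\mu-1$. Apply to each block the norm form of the extension of $F$ of degree $\mu-1$, and call the resulting vector $\nu(x)$. The components of $\nu$ are forms of degree $\mu-1$ over $F$, and $\nu(x)\neq\bb0$ for $x\neq0$. Put
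\[
\bb v_x=(x,x^2,\ldots,x^{\mu-2},\nu(x)).
\]

By the Vandermonde determinant, any $\mu-1$ of the vectors $(1,\bb v_x)$ are independent. So suppose that $\sum_{i=1}^\mu c_i(1,\bb v_{x_i})=\bb0$, with distinct $x_i$ and nonzero $c_i\in F$. Then $\sum_ic_if(x_i)=0$ for every $f\in E[T]$ of degree at most $\mu-2$. Put $y=x_2-x_1$ and $\xi_i=(x_i-x_1)/y$. We have $\xi_1=0$, $\xi_2=1$, $\sum_ic_i=0$, and
\begin{equation}\label{eq:yd}
\sum_{i=1}^{\mu}c_i\xi_i^{\,l}=0\qquad(1\leq l\leq\mu-2).
\end{equation}

View \eqref{eq:yd} as a system over $F$ in the unknowns $\xi_3,\ldots,\xi_\mu$. Its Jacobian determinant is
\[
(\mu-2)!\,\prod_{i\geq3}c_i\prod_{3\leq i<j}(\xi_j-\xi_i),
\]
which is nonzero at our solution and at all its conjugates over $F$. These solutions are therefore isolated. By B\'ezout's theorem, there are at most $(\mu-2)!$ of them. The number of conjugates divides $b$, so it equals $1$. Thus every $\xi_i$ lies in $F$.

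Now $\nu(x_1+\xi y)$ is a polynomial in $\xi\in F$ of degree $\mu-1$, with leading coefficient $\nu(y)\neq\bb0$. Hence
\[
\bb0=\sum_ic_i\nu(x_i)=\nu(y)\sum_ic_i\xi_i^{\,\mu-1}.
\]
So $\sum_ic_i\xi_i^{\,l}=0$ for all $0\leq l\leq\mu-1$. This is impossible, since the $\xi_i$ are distinct.
\end{proof}

\subsection{Optimal LRCs beyond the counting bound}

We first use Lemma \ref{lem:yd} for the inner family. This gives our main result.

\begin{thm}\label{thm:main}
Let $d\geq3\delta+1$ and $\mu=\lfloor(d-1)/\delta\rfloor$, and suppose that
\begin{equation}\label{eq:range}
d\leq\mu(\delta-1)+2\delta .
\end{equation}
In particular, \eqref{eq:range} holds whenever $d\leq\delta(\delta+1)$. Let $Q\geq r+\delta-1$ be a fixed prime power of characteristic greater than $\mu-2$. Then, for all large powers $q$ of $Q$, there are optimal $[n,k,d]_q$ $(r,\delta)_i$-LRCs with
\[
n=\Omega\Big(q^{\,\delta-1+\frac{\mu-1}{\mu^2-3\mu+3}}\Big),
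\]
and $k$ may be taken in any residue class modulo $r$. If $r>d-\delta$, there are also optimal $(r,\delta)_a$-LRCs of distance $d$ with this bound on the length.
\end{thm}

\begin{proof}
Condition \eqref{eq:range} says that $\kappa\leq2\delta-1$. If $d\leq\delta(\delta+1)$, then $\mu\leq\delta$, and the condition follows from $\kappa\leq\mu+\delta-1$.

Take $e=\delta-1$, $\ell=\mu-1$ and $L=1$. Then \eqref{eq:rows} holds with equality, and \eqref{eq:conds} holds. For the outer family, take $X=\F_{q^e}$ and $\bb u_x=(x,x^2,\ldots,x^{\mu-1})$.

For the inner family, let $F=\F_{Q^r}$. Let $b$ be the largest integer allowed in Lemma \ref{lem:yd} that satisfies $r(\ell(b)+1)\leq N-h$. The allowed integers have bounded gaps, so $rb=N/\rho-O(1)$. For each of the $M=Q^{rb}$ vectors $\bb v_a$ given by the lemma, consider the $\F_Q$-linear map
\[
F\to F^{\ell(b)+1},\qquad\lambda\mapsto\lambda\,(1,\bb v_a).
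\]
Let $\bb Y_a$ be its matrix over $\F_Q$, padded with zero rows to have $D=N-h$ rows. These matrices form an inner family with $M=\Theta(q^{1/\rho})$.

Since $\rho>\mu-2$, the inequalities \eqref{eq:sizes} hold for large $N$. Theorem \ref{thm:master} gives a base code with $\Omega(q^{\delta-1+1/\rho})$ groups, and Lemma \ref{lem:shorten} completes the proof.
\end{proof}

When $\delta$ is large compared with $\kappa$, it is better to use Lemma \ref{lem:yd} for the outer family.

\begin{thm}\label{thm:second}
Let $d\geq3\delta+1$, and let $\mu$ and $Q$ be as in Theorem \ref{thm:main}. Let $b$ be the least prime greater than $(\mu-2)!$, and suppose that
\begin{equation}\label{eq:range2}
(\mu-2)(b-1)\kappa+\ell(b)\Big\lceil\frac\delta b\Big\rceil\leq(\mu-1)(\delta-1).
\end{equation}
In particular, \eqref{eq:range2} holds whenever $\delta\geq(\mu-1)b^2\kappa$. Then the conclusions of Theorem \ref{thm:main} hold with
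\[
n=\Omega\Big(q^{\,\delta-1+\frac1{\mu-2}}\Big).
\]
\end{thm}

\begin{proof}
Take $e=\lceil\delta/b\rceil$, $\ell=\ell(b)$ and $L=(\mu-2)(b-1)+1$. Then \eqref{eq:range2} is exactly \eqref{eq:rows}. As $eb\geq\delta$, we have
\[
(L-1)(e+1)\geq(\mu-2)(b-1)e\geq(\mu-2)(\delta-e).
\]
Also $e\ell\geq(\mu-2)\delta+e$. So \eqref{eq:range2} gives $(\mu-2)(b-1)\kappa\leq\delta-e\leq(b-1)e$, and hence $\kappa\leq e$. This verifies \eqref{eq:conds}.

Lemma \ref{lem:yd}, applied with $F=\F_{q^e}$, gives an outer family of size $q^{eb}\geq q^\delta$. Keep $\lfloor\varepsilon q^{\delta-1+1/(\mu-2)}\rfloor$ of its members. Take $M=1$, with any $\bb Y_1$ of full column rank. Since $e\leq\delta-1$, the inequalities \eqref{eq:sizes} hold for large $N$. Now apply Theorem \ref{thm:master} and Lemma \ref{lem:shorten}.

It remains to check the sufficient condition. From $\ell\leq(\mu-1)b-1$ we get $e\ell\leq(\mu-1)(\delta+b-1)-\delta/b$. So \eqref{eq:range2} holds if $(\mu-2)(b-1)\kappa+(\mu-1)b\leq\delta/b$. Since $\kappa\geq\mu$, the left side of this inequality is at most $(\mu-1)b\kappa$.
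\end{proof}

For $\mu=3$ there is no restriction on the characteristic, and the bound is sharp.

\begin{cor}\label{cor:sharp}
Let $3\delta+1\leq d\leq(7\delta-11)/2$, and let $q$ run through the powers of any fixed prime power $Q\geq r+\delta-1$. Then the maximum length of an optimal $[n,k,d]_q$ $(r,\delta)_i$-LRC with $r\mid k$ is $\Theta(q^\delta)$. If $r>d-\delta$, there are optimal $(r,\delta)_a$-LRCs of distance $d$ and length $\Omega(q^\delta)$.
\end{cor}

\begin{proof}
Here $\mu=3$, $b=2$, $\ell(b)=3$ and $\kappa=d-3\delta+2\leq(\delta-7)/2$. Hence $\kappa+3\lceil\delta/2\rceil\leq2\delta-2$, which is \eqref{eq:range2}. Combine Theorem \ref{thm:second} with Lemma \ref{lem:upper}.
\end{proof}

\begin{rem}
The all symbol codes of \cite{KWG} include the boundary case $r=d-\delta$, with dimension $(m-1)r$. The shortening in Lemma \ref{lem:shorten}(ii) applies there too. It gives length $mR$, dimension at least $(m-1)r$ and distance at least $d$, with $m$ as large as in the theorems above.
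\end{rem}

Table \ref{tab} compares the exponents, ignoring logarithmic factors. Its third row follows from \eqref{eq:range2} with $\mu=4$, $b=3$ and $\ell(b)=7$. For information locality with $r\mid k$, no exponent can exceed $\delta$.

\begin{table}[ht]
\caption{Exponents $c$ for optimal $(r,\delta)$-LRCs of length $\Omega(q^c)$, with $q=Q^N$}\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llccl}
\toprule
Distance & Characteristic & \cite{KWG}, at most & Remark \ref{rem:gv} & This paper\\
\midrule
$3\delta+1\leq d\leq\frac{7\delta-11}2$ & any & $\frac\delta2+1$ & $\delta-\frac12$ & $\delta$ (Corollary \ref{cor:sharp})\\
$4\delta+1\leq d\leq5\delta$, $\delta\geq4$ & odd & $\frac\delta2+\frac13$ & $\delta-\frac23$ & $\delta-\frac47$ (Theorem \ref{thm:main})\\
$4\delta+1\leq d\leq\frac{25\delta}6-5$ & odd & $\frac\delta2+\frac13$ & $\delta-\frac23$ & $\delta-\frac12$ (Theorem \ref{thm:second})\\
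$5\delta+1\leq d\leq6\delta$, $\delta\geq5$ & $\geq5$ & $\frac\delta2+\frac14$ & $\delta-\frac34$ & $\delta-\frac9{13}$ (Theorem \ref{thm:main})\\
$4\delta+1\leq d\leq\delta(\delta+1)$ & $>\mu-2$ & $\frac\delta2+\frac1{\mu-1}$ & $\delta-1+\frac1{\mu-1}$ & $\delta-1+\frac{\mu-1}{\mu^2-3\mu+3}$ (Theorem \ref{thm:main})\\
\bottomrule
\end{tabular}
\end{table}

\section{Application: codes with hierarchical locality}\label{sec5}

Following \cite{SAK}, a code is an \emph{H-LRC} with parameters $[(r_1,\delta_1),(r,\delta)]$ if every coordinate lies in a punctured code that has dimension at most $r_1$, distance at least $\delta_1$, and all symbol $(r,\delta)$-locality. Such a code satisfies \cite{SAK}
\begin{equation}\label{eq:hlrc}
d\leq n-k+1-\Big(\Big\lceil\frac kr\Big\rceil-1\Big)(\delta-1)-\Big(\Big\lceil\frac k{r_1}\Big\rceil-1\Big)(\delta_1-\delta).
\end{equation}
The direct sum construction used in \cite{KWG} carries our bounds over to this setting.

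\begin{cor}
Assume the hypotheses of Theorem \ref{thm:main} or Theorem \ref{thm:second}, and let $c$ be the corresponding exponent. Let $m_1$ be a positive integer with $m_1h<r$. Then, for some $m=\Omega(q^c)$, there is an H-LRC of length $m_1mR$ and distance $d$, with parameters $[(mr-h,d),(r,\delta)]$, that attains \eqref{eq:hlrc}.
\end{cor}

\begin{proof}
Take the direct sum of $m_1$ copies of the code in Lemma \ref{lem:shorten}(ii). It has distance $d$ and dimension $k=m_1(mr-h)$. With $r_1=mr-h$, we have $\lceil k/r\rceil=m_1m$ and $\lceil k/r_1\rceil=m_1$. The right side of \eqref{eq:hlrc} is therefore $m_1h+\delta-(m_1-1)h=d$.
\end{proof}

\section{Conclusions}\label{sec6}

We have constructed optimal $(r,\delta)$-LRCs whose length exceeds the counting bound by a power of $q$, for every distance with $3\delta+1\leq d\leq\delta(\delta+1)$ and suitable fields. In the range of Corollary \ref{cor:sharp}, the codes with information locality and $r\mid k$ have the largest possible order of length.

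The natural goal is to decide whether length $q^{\delta-o(1)}$ is possible for every $d$, and we have not settled this. Construction I treats words with $\mu-1$ active groups by counting, so our analysis cannot pass the exponent $\delta-1+1/(\mu-2)$. That exponent would be reached up to $o(1)$, throughout the range of Theorem \ref{thm:main}, if the coefficient $\rho$ in Lemma \ref{lem:yd} could be lowered to $\mu-2$. Yekhanin \cite{Y} recently attained this coefficient with nonlinear codes, but our inner family must be linear.

Our theorems give nothing new for $\delta=2$ or outside the range \eqref{eq:range}. They also do not cover prime fields, or characteristic at most $\mu-2$. Finally, the construction is probabilistic, and an explicit version would be of interest.

\end{document}
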